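\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\cG{{\mathcal G}}
\def\cR{{\mathcal R}}
\def\cM{{\mathcal M}}
\def\cS{{\mathcal S}}
\def\sE{{\mathsf E}}
\def\eps{\epsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title[The spectrum of arbitrary kernel matrices]{The spectrum of random kernel matrices: a limit theorem for arbitrary kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study symmetric random matrices with entries $k(X_i,X_j)$, where the $X_i$ are iid points of an arbitrary probability space, and both the space and the measurable kernel $k$ may vary with the size of the matrix. Their limiting spectral distributions were known for particular families, such as inner-product kernels in high dimension. We describe them in general. First, whenever the spectra are tight, a perturbation of small rank makes the kernel and its integral operator bounded. Secondly, for every bounded kernel the Stieltjes transform is given by the asymptotically unique solution of a self-consistent equation. The unknown includes a sparse kernel, which plays the role of the jump part in the L\'evy--Khintchine formula. Thirdly, the jump part is absent exactly when $k$ and its operator square satisfy Lindeberg's condition. The equation then becomes an explicit one, extending those of Mar\v{c}enko--Pastur and Cheng--Singer. With no assumption on the kernel or the data, every compactly supported limit law comes from this explicit equation.
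\end{abstract}

\maketitle

\section{Introduction}

Let $X_1,\dots,X_n$ be iid points in a probability space $(\Omega,\nu)$. Given a symmetric measurable $k:\Omega\times\Omega\to\R$ and a measurable $a:\Omega\to\R$, form the \emph{random kernel matrix}
\begin{equation}\label{e.model}
A_{ij}=\begin{cases}k(X_i,X_j),& i\ne j,\\ a(X_i),& i=j.\end{cases}
\end{equation}
All of $\Omega,\nu,k,a$ may depend on $n$, and this dependence is suppressed. With $\Omega=\R^p$ this is the general model set out by Do and Vu \cite{DV}. It includes Gram matrices, Euclidean random matrices and random geometric graphs. Up to an event of vanishing probability it also includes matrices with iid entries above the diagonal: take $X_i=(t_i,u_i)$ uniform in $\{1,\dots,n^3\}\times(\R/\mathbb Z)^{n^3}$, and let $k$ be a function of $u_i(t_j)+u_j(t_i)$.

Our subject is the behavior, as $n\to\infty$, of the empirical spectral distribution $\rho_A$, or equivalently of
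$$m_A(z)=n^{-1}\Tr G(z),\qquad G(z)=(A-z)^{-1},\qquad \eta:=\im z>0 .$$
So far this has been determined one family at a time. El Karoui \cite{EK} treated smooth functions of inner products and distances when $p$ is proportional to $n$. Cheng and Singer \cite{CS} found a new limit law for inner-product kernels that vary with $p$, and Do and Vu \cite{DV} proved its universality for data with iid coordinates, asking about dependent coordinates. The regime $n\asymp p^\ell$ was settled by Lu and Yau \cite{LY} for spherical and Gaussian data, and by Dubova, Lu, McKenna and Yau \cite{DLMY} for iid coordinates. Gram matrices are well understood when quadratic forms in the data concentrate \cite{BZ,Yas}, by now also at local scales \cite{FMPW,MM}. Limits of a quite different, Poissonian, nature were found by Bordenave \cite{Bor} for Euclidean matrices in fixed dimension, and by Jung \cite{Jung} for general iid entries. Results for general kernels have concerned the largest eigenvalues \cite{KG,KRM}.

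The aim of this paper is to treat \eqref{e.model} itself, with no assumption on the form of $k$ or on the law of the data. We first describe the results for all kernels, and then the setting in which the answer is explicit.

\subsection{The general setting}

\subsubsection{Bounded kernels}
Put $\mu=n\nu$. A complex kernel $K$ is identified with its integral operator on $L^2(\mu)$, and a function with its multiplication operator. Thus
$$(KK')(x,y)=\int K(x,w)K'(w,y)\,d\mu(w),$$
and $\diag(KK')$ is the function obtained by putting $y=x$ in this integral. For kernels $K$, functions $c$ and random $n\times n$ matrices $M$, let
$$|K|_q^q=n\,\E|K(X_1,X_2)|^q,\qquad |c|_q^q=\E|c(X_1)|^q,\qquad |M|_q^q=\frac1n\E\sum_{i,j}|M_{ij}|^q .$$
Write $\|\cdot\|$ for the operator norm and, with essential suprema,
$$\|K\|_*=\max\Big(\|K\|,\ \sup_x\|K(x,\cdot)\|_{L^2(\mu)},\ \sup_y\|K(\cdot,y)\|_{L^2(\mu)},\ \sup|K|\Big).$$
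The sequence $(k,a)$ is \emph{bounded} (by $L$) if $\|k\|_*\le L$ and $|a|\le L$ for all $n$. Our first result says that this is only a normalization.

\begin{theorem}\label{t.reduce}
Let $(k,a)$ be arbitrary. The measures $\E\rho_A$ are tight if and only if for every $\eps>0$ there is a bounded sequence $(k',a')$ on the same spaces whose kernel matrix $A'$ satisfies $\E\rank(A-A')\le\eps n$ for all large $n$.
\end{theorem}

In particular $\E\rho_A$ and $\E\rho_{A'}$ are within Kolmogorov distance $\eps$. No moments are assumed. If $|k|_2+|a|_2=O(1)$, one may use the following \emph{truncation at level $t\ge2$}. Let $k=\sum_j\lambda_j\varphi_j\otimes\varphi_j$ be the spectral decomposition on $L^2(\mu)$.
\begin{itemize}
\item Subtract $\sum_{|\lambda_j|>t}\lambda_j\varphi_j\otimes\varphi_j$ from $k$, and $\sum_{|\lambda_j|>t}\lambda_j\varphi_j^2$ from $a$.
\item Put both results equal to $0$ whenever an argument lies outside the set $\Omega_t$ where the new row norm and the new $|a|$ are at most $t$.
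\item Replace by $0$ the values of the kernel of modulus larger than $t^2$.
\end{itemize}
The outcome is denoted by $(k_t,a_t)$.

\subsubsection{The self-consistent equation}
A sequence $K$ of kernels or of random matrices will be called
\begin{itemize}
\item \emph{null} if $|K|_2\to0$ (this term is also used for functions);
\item \emph{flat} if $|K|_4\to0$;
\item \emph{sparse} if $|K|_2=O(1)$ and $\lim_{\eps\to0}\limsup_n|K1_{|K|\le\eps}|_2=0$, the cut-off being entrywise.
\end{itemize}
For bounded $k$, flatness is Lindeberg's condition on a row of $A$. Sparsity is the opposite condition: up to an error small in $|\cdot|_2$, the matrix lives on a graph of bounded average degree.

Two operations are needed to write the equation. Call a random matrix $M=M(X_1,\dots,X_n)$ \emph{equivariant} if permuting the sample permutes its rows and columns. Its \emph{average} is the operator $\av M=c+K$, where
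$$c(x)=\E[M_{11}\mid X_1=x],\qquad K(x,y)=\tfrac{n-1}{n}\,\E[M_{12}\mid X_1=x,\ X_2=y].$$
Writing $f(X)$ for the vector $(f(X_i))_i$, we have
\begin{equation}\label{e.average}
\int f\,\av M f'\,d\mu=\E\big[f(X)^TMf'(X)\big].
\end{equation}
Next, if $M=\sum s_ju_jv_j^*$ is a singular value decomposition, put
$$M^\#=\sum\min(1/s_j,\ s_j/\eta^2)\,v_ju_j^* .$$
This regularized inverse has norm at most $1/\eta$, and equals $M^{-1}$ if $\|M^{-1}\|\le1/\eta$.

Let $(k,a)$ be bounded by $L\le\eta/100$. Take a complex kernel $\omega$ with $\|\omega\|_*\le\eta/100$ and a complex function $b$. Let $B$ be the matrix generated by $(\omega,b)$ as in \eqref{e.model}, and set
\begin{equation}\label{e.sigma}
\cR=\av{(B-z)^\#},\qquad \Delta=k-\omega,\qquad \Sigma=\Delta(1+\cR\Delta)^{-1}\cR\Delta .
\end{equation}
The inverse exists as a Neumann series. We call the sequence $(\omega,b)$ a \emph{solution} if
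\begin{equation}\label{e.main}
\omega\ \text{is sparse},\qquad k-\omega-\Sigma\ \text{is flat},\qquad a-b-\diag\Sigma\ \text{is null}.
\end{equation}
In words, $\omega$ is the part of $k-\Sigma$ that violates Lindeberg's condition. The following is our main result.

\begin{theorem}\label{t.main}
There is an absolute constant $C_0\ge100$ with the following property. Let $(k,a)$ be bounded by $L$, and fix $z=i\eta$ with $\eta\ge C_0L$.

(i) Every subsequence has a further subsequence along which \eqref{e.main} has a solution.

(ii) Any two solutions differ by null sequences.

(iii) For any solution, $G(z)-(B-z)^\#$ is flat. In particular, almost surely,
$$m_A(z)-\E\,(B-z)^\#_{11}\to0 .$$
\end{theorem}

A probability measure is determined by its Stieltjes transform on a ray. Hence Theorems~\ref{t.reduce} and~\ref{t.main} describe every limiting spectral distribution of \eqref{e.model} in terms of sparse matrices and the integral operator $k$.

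\begin{remark}
If $k$ is itself sparse, then $(\omega,b)=(k,a)$ is the solution and nothing is simplified. This case includes sparse random graphs and Euclidean matrices at finite density, for which no closed formula is to be expected. These matrices are the analogue of the compound Poisson laws. More generally, let $k=k_1+k_2$ with both terms bounded by $L$, $k_1$ sparse, $k_2$ flat and $\|k_2\|\to0$. For $\omega=k_1$ the kernel $\Sigma$ is null, and \eqref{e.main} reduces to
$$b(x)=a(x)-\int k_2(x,y)^2\,\E[(B-z)^\#_{11}\mid X_1=y]\,d\mu(y)+\text{null}.$$
The iid counterpart of this case is the model of \cite{Jung}. In general $\omega$ depends on $z$, and it need not be null when $k$ is flat; see Remark~\ref{r.rs}.
\end{remark}

\subsection{The Lindeberg setting}
For $\omega=0$, the last condition in \eqref{e.main} suggests the following equation for $m=1/(b-z)$:
\begin{equation}\label{e.dyson}
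-\frac1{m(x,z)}=z-a(x)+\Big[k\Big(\frac1{m(\cdot,z)}+k\Big)^{-1}k\Big](x,x).
\end{equation}
Let $(k,a)$ be bounded by $L$. By Lemma~\ref{l.dyson}, for every $z$ in the upper half plane \eqref{e.dyson} has a unique solution with $1/m$ bounded and $\im(1/m)\le-\eta$. Moreover, $\int m\,d\nu$ is the Stieltjes transform of a probability measure $\rho_{k,a}$ on $[-4L,4L]$.

Call $(k,a)$ \emph{homogeneous} if it is invariant under an ergodic group of measure preserving maps of $\Omega$. Then $a$ and $m$ are constant in $x$, and \eqref{e.dyson} reads
\begin{equation}\label{e.scalar}
-\frac1m=z-a+\frac1n\sum_j\frac{\lambda_j^2\,m}{1+\lambda_jm},
\end{equation}
where $\lambda_j$ are the eigenvalues of $k$. This is the free L\'evy--Khintchine formula \cite{BV}. The equations of \cite{CS,DV,LY,DLMY} have this form, with $n^{-1}\sum\lambda_j^2\delta_{\lambda_j}$ replaced by a measure carried by $0$ and one other point. At the other extreme, when $\|k\|\to0$, \eqref{e.dyson} becomes the quadratic vector equation \cite{AEK}.

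The next theorem finds the exact range of validity of \eqref{e.dyson}. Let $k^{[2]}=kk$ be the operator square of $k$.

\begin{theorem}\label{t.lindeberg}
For a bounded sequence $(k,a)$ the following are equivalent.

(i) Both $k$ and $k^{[2]}$ are flat.

(ii) For every $z$, the off-diagonal part of $G(z)$ is flat.

(iii) For every $z$, $G_{11}(z)-m(X_1,z)\to0$ in probability.

(iv) Almost surely, $\rho_A-\rho_{k,a}\to0$ weakly.

(v) There is $t<\infty$ such that $\E\rho_A([-t,t])\to1$.
\end{theorem}

\begin{remark}\label{r.rs}
The condition on $k^{[2]}$ cannot be dropped. On $\R/\mathbb Z$ let $k(x,y)=\frac2n\sum_{j=1}^n\eps_j\cos2\pi j(x-y)$, where $\eps_j$ are the Rudin--Shapiro signs. Then $\|k\|_*\le2$ and $|k|=O(n^{-1/2})$, but $k^{[2]}(x,y)\ge1$ for $|x-y|\le1/(6n)$. So the entries of $A$ are as small as those of a Wigner matrix, and yet every limit point of $\E\rho_A$ has unbounded support.
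\end{remark}

When the limit law has compact support, even the boundedness assumption is unnecessary.

\begin{theorem}\label{t.compact}
Let $(k,a)$ be arbitrary, and assume that $\E\rho_A$ converges weakly to a compactly supported probability measure $\rho$. Then there is a bounded sequence $(k',a')$ satisfying Theorem~\ref{t.lindeberg}(i) such that $A-A'$ is the sum of a null matrix and a matrix of expected rank $o(n)$. In particular $\rho=\lim\rho_{k',a'}$. If $(k,a)$ is homogeneous, then $\rho$ is freely infinitely divisible.
\end{theorem}

Condition (i) involves just two sample points and no concentration of quadratic forms. Dependent coordinates and anisotropy therefore cause little trouble, as the next statement illustrates.

\begin{corollary}\label{c.logconcave}
Let $\nu$ be any log-concave measure on $\R^p$, with arbitrary $p=p(n)$ and arbitrary covariance. Let $k$ be a symmetric polynomial of bounded degree, and let $|k|_2+|a|_2=O(1)$. Then every truncation $(k_t,a_t)$ satisfies Theorem~\ref{t.lindeberg}(i). The L\'evy distance between $\rho_A$ and $\rho_{k_t,a_t}$ is almost surely $O(1/t)+o(1)$.
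\end{corollary}

Rough kernels that are uniformly approximable in $|\cdot|_2$ by polynomials, as in \cite{CS,DV}, reduce to this case by the Hoffman--Wielandt inequality.

Theorems~\ref{t.reduce} and~\ref{t.main} are proved in Section~\ref{s.general}, and the other results in Section~\ref{s.lindeberg}.

\section{The general ideas}

For a set $J$ of indices, let $G^{(J)}$ be the resolvent of $A$ with the rows and columns in $J$ deleted, padded with zeros. Let $g$ be the diagonal part of $G$. Schur's formula gives
\begin{equation}\label{e.schur}
G-G^{(j)}=\frac{Ge_je_j^TG}{G_{jj}}=Ge_j\big(e_j^T-e_j^TAG^{(j)}\big).
\end{equation}
The proof of Theorem~\ref{t.main} is guided by the following observation. If only entries of order one are retained in \eqref{e.schur}, the same identity appears for the matrix $R$ of large entries of $G$. It says that deleting a sample point merely deletes a row and a column of $H=R^{-1}$. So $H_{ij}$ should depend on $X_i$ and $X_j$ alone. Lemma~\ref{l.key} makes this precise. The matrix $(A-z-H)G$ is then flat, which yields the concentration needed to derive \eqref{e.main}.

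Several earlier ideas lie behind this. Equation \eqref{e.dyson} is a form of the coherent potential approximation \cite{Sov}, whose connection with free probability is due to Neu and Speicher \cite{NS}. Lemma~\ref{l.key} resembles the subordination theorems of Biane \cite{Bia} and Voiculescu \cite{Voi}. For permutation invariant matrices, freeness over the diagonal was proved in \cite{ACDGM}; here the diagonal matrices are replaced by all sparse matrices. That small entries produce freeness from suitable diagonal matrices appears, in other settings, in work of Popa \cite{Popa}, who also uses ultraproducts, and of Kunisky \cite{Kun}. Theorem~\ref{t.reduce} uses a regularized Nystr\"om approximation, cf.\ \cite{WS}.

We use the rank and Hoffman--Wielandt inequalities \cite{BS} without comment. We also use that $m_A(z)-\E m_A(z)\to0$ almost surely for every kernel \cite{CS,DV}. Indeed, changing one $X_i$ changes $m_A$ by $O(1/n\eta)$, so the bounded differences inequality applies.

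Put $\tau(M)=n^{-1}\E\Tr M$ and $\|M\|_q=\tau((M^*M)^{q/2})^{1/q}$, and let $\|M\|_\infty$ be the essential supremum of $\|M\|$. Then $|M|_q\le\|M\|_q$ for $q\ge2$, with equality for $q=2$. A sequence is \emph{moderate} if $\sup_n\|M\|_q<\infty$ for all finite $q$. By H\"older's inequality the moderate sequences form an algebra, in which the null ones form an ideal.

Expressions $Z=c+K$ are regarded as pairs (function, kernel), with $\|Z\|_*=\sup|c|+\|K\|_*$ and $|Z|_2=|c|_2+|K|_2$. The corresponding kernel matrix is $\widehat Z$, so that $A=\widehat{a+k}$. Cauchy--Schwarz gives
\begin{equation}\label{e.algebra}
\|ZZ'\|_*\le\|Z\|_*\|Z'\|_*,\qquad |ZZ'|_2\le\min\big(\|Z\|_*|Z'|_2,\ |Z|_2\|Z'\|_*\big).
\end{equation}
If $Z,Z'$ are kernels, the same bounds hold for $\diag(ZZ')$. A sequence is \emph{approximable} by a class of sequences if, for every $\eps>0$, its $|\cdot|_2$ distance to some member of the class is eventually at most $\eps$.

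\section{The general setting}\label{s.general}

To avoid repeated extraction of subsequences, we take limits along a fixed free ultrafilter $\mathcal U$ in the next lemma and in the existence proof based on it. The words null, flat and sparse are understood accordingly, and the lemmas of Section~\ref{s.estimates} hold in either sense.

\begin{lemma}[Sparse inverse principle]\label{l.key}
Let $(k,a)$ be bounded and $\im z=\eta>0$. There is a moderate, sparse sequence $H$ of complex kernel matrices such that $R=H^\#$ is sparse, $HR-I$ and $RH-I$ are null, and $G-R$ and $I-HG$ are flat.
\end{lemma}

We first collect some estimates and prove the two theorems. Lemma~\ref{l.key} is proved in Section~\ref{s.key}.

\subsection{Some estimates for kernels and averages}\label{s.estimates}

\begin{lemma}\label{l.moments}
Let $M$ be equivariant.

(i) $\|\av M\|_*\le3\|M\|_\infty$ and $|\av M|_2\le2\|M\|_2$.

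(ii) $\|\widehat Z\|_q\le C_q\|Z\|_*$ for every $Z$ and every finite $q$.

(iii) If $M$ is moderate, then so is $\widehat{\av M}$, and $\av M$ is approximable by sequences bounded in $\|\cdot\|_*$.
\end{lemma}

\proof
(i) Since $\E\|f(X)\|^2=\|f\|^2_{L^2(\mu)}$, \eqref{e.average} gives $\|\av M\|\le\|M\|_\infty$. The remaining bounds follow from Jensen's inequality.

(ii) We may assume that $Z=K$ is a kernel with $\|K\|_*\le1$. We use the matrix Rosenthal inequality \cite[Corollary 7.4]{MJCFT}: for independent positive semidefinite $Y_i$ and integers $q\ge3$,
$$\E\Tr\Big(\sum Y_i\Big)^q\le C_q\Big(\Tr\Big(\sum\E Y_i\Big)^q+\sum\E\Tr Y_i^q\Big).$$
It is dimension free, so it extends to trace class operators. The matrix $\widehat K$ is four times the average of its blocks $S\times S^c$ over all subsets $S$, so it suffices to bound one block. Let $v_i$, $i\in S$, be its rows. Given $X_i$, $\|v_i\|^2$ is a sum of independent variables in $[0,1]$ of total mean at most $1$. Hence $\E\|v_i\|^{2q}\le C_q$.

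Apply the inequality to $\sum v_i^*v_i$, conditionally on $(X_j)_{j\notin S}$. The conditional mean is dominated by the Gram matrix of the vectors $w_j=K(\cdot,X_j)\in L^2(\mu)$, $j\notin S$. This has the same nonzero eigenvalues as $\sum w_jw_j^*$. Now apply the inequality again, using $\|w_j\|\le1$, $\sum\E w_jw_j^*\le KK^*$ and $\Tr(KK^*)^q\le n$. The total bound is $C_qn$.

(iii) Split $M=\sum_{s\ge0}M_s$ according to the dyadic size of the singular values. Then $M_s$ is equivariant, $\|M_s\|_\infty\le2^s$, and $\|M_s\|_2\le C_r2^{-rs}$ for every $r$. By (i) and (ii), $\widehat{\av{M_s}}$ is $O(2^{-rs})$ in $\|\cdot\|_2$ and $O(2^s)$ in $\|\cdot\|_{2q}$. By interpolation its $\|\cdot\|_q$ norms are summable. The partial sums of $\sum\av{M_s}$ give the approximations.
\endproof

In particular $A$ is moderate when $(k,a)$ is bounded. So is $g^{-1}$, because Jensen's inequality gives $\im G_{ii}\ge\eta/((A-z)^*(A-z))_{ii}$.

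\begin{lemma}\label{l.sparse}
(i) A sequence bounded in $|\cdot|_2$ is sparse if and only if it is approximable by sequences bounded in $|\cdot|_1$. So sparse sequences form a vector space, and the average of a sparse equivariant matrix has a sparse kernel. Sparse sequences are asymptotically orthogonal to flat sequences that are bounded in $|\cdot|_2$.

(ii) Let the kernels $K,F$ be bounded in $\|\cdot\|_*$, with $K$ sparse. If $F$ is sparse, so is $KF$. If $F$ is flat, then $KF$ and $FK$ are flat and $\diag(FK)$ is null.

(iii) Let $K$ be as in (ii), and suppose that $K'-K$ is flat, where $\|K'\|_*\le c$ for a constant $c>0$. Then $K$ differs by a null sequence from a kernel $K''$ with $\|K''\|_*\le2c$.
\end{lemma}

\proof
Write $K^\eps=K1_{|K|>\eps}$.

(i) For fixed $\eps$, both $|K^\eps|_1$ and $|K^\eps|_{4/3}$ are bounded. This gives one implication and, by H\"older, the orthogonality. Conversely, for any $K'$,
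$$|K-K^\eps|_2^2\le\eps|K'|_1+|K|_2\,|K-K'|_2 .$$
Passing to the kernel of the average contracts $|\cdot|_1$ and $|\cdot|_2$.

(ii) The rows and columns of $K^\eps$ are bounded in $L^1(\mu)$ and $L^{4/3}(\mu)$. Hence $|K^\eps F^\eps|_1$ is bounded. By Schur's test and H\"older, $|K^\eps F|_4$, $|FK^\eps|_4$ and $|\diag(FK^\eps)|_2$ are $O_\eps(|F|_4)$. Replacing $K^\eps$ by $K$ changes the last three expressions by uniformly bounded terms that are small in $|\cdot|_2$, hence in $|\cdot|_4$. For the first assertion, approximate $KF$ by $K^\eps F^{\eps'}$, choosing $\eps'$ after $\eps$.

(iii) Assume $c=1$. If $\eps_n\to0$ slowly enough, then $K_0=K'1_{|K|>\eps_n}$ differs from $K$ by a null sequence. The rows, columns and values of $K_0$ are bounded by $1$.

Let $\Psi(K)=K\psi(K^*K)$, where $\psi(s)=\min(1,s^{-1/2})$. This is the nearest point projection, for the norm $|\cdot|_2$, onto the convex set of contractions. In particular it is $1$-Lipschitz. It does not increase row or column norms. Also $K_0-\Psi(K_0)=K_0YK_0$ with $\|Y\|\le\sup_{s>1}(s-1)/s^2\le1$. So $K''=\Psi(K_0)$ satisfies $\|K''\|_*\le2$.

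It remains to show that $N=K-\Psi(K)$ is null. By (ii) and polynomial approximation of $\psi$, $N$ is sparse. Since $K'$ is a contraction, $\re(N,K'-\Psi(K))\le0$ for the inner product of $|\cdot|_2$. Thus $|N|_2^2\le|(N,K'-K)|\to0$ by (i).
\endproof

\begin{lemma}\label{l.square}
If $U,Y$ are moderate and $U$ is flat, then the matrix with entries $(\sum_j|U_{ij}Y_{jl}|^2)^{1/2}$ is flat.
\end{lemma}

\proof
Let $S_{ij}=|U_{ij}|^2$ and $T_{ij}=|Y_{ij}|^2$. The claim is that $ST$ is null. The singular values of a Hadamard product are weakly majorized by the products of the singular values of its factors \cite[Theorem 5.5.4]{HJ}. Hence $\|S\|_q\le\|U\|_{2q}^2$, and similarly for $T$. So $S,T$ are moderate, and $\|S\|_2=|U|_4^2\to0$.
\endproof

For $0<\delta\le1/2$, let $P$ be a diagonal matrix with iid Bernoulli($\delta$) entries, independent of the sample, and let $Q=I-P$.

\begin{lemma}\label{l.noise}
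Let $M$ be equivariant, and let $M'$ be a function of $P$ and of the points $X_i$ with $P_{ii}=0$. Then
$$\|M-\widehat{\av M}\|_2\le2\delta^{-1/2}\|QMQ-M'\|_2+\|M\|_2/n .$$
\end{lemma}

\proof
Fix $i,l$ and condition on $X_i,X_l$. Let $M_{il}=\sum_JM_J$ be the Hoeffding decomposition in the other points. Fix $P$ with $P_{ii}=P_{ll}=0$. If $J$ meets $\{j:P_{jj}=1\}$, then $M_J$ is orthogonal to $M'_{il}$. For each $J\ne\emptyset$ these events have joint probability at least $\delta(1-\delta)^2$. Therefore
$$\E|(QMQ-M')_{il}|^2\ge\tfrac\delta4\,\E\big|M_{il}-\E[M_{il}\mid X_i,X_l]\big|^2 .$$
Sum over $i,l$. The last term in the lemma accounts for the factor $(n-1)/n$ in the definition of $\av M$.
\endproof

\subsection{Proof of Theorem~\ref{t.reduce}}
Bounded sequences have $\|A'\|_2=O(1)$, so the condition implies tightness. For the converse, fix $\eps\in(0,1/2)$.

\emph{Step 1: reduction to finite variance.} Let $r=\lceil\eps n\rceil$, $z=i\eta$ and $\chi(\lambda)=\lambda^2/(\lambda^2+\eta^2)$. Singular values decrease on passing to a submatrix. By tightness we can therefore fix $\eta$ so that, for large $n$, the kernel matrices on $r+1$ and on $r+2$ points satisfy $\E\int\chi\,d\rho\le\eps^2$.

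For any real symmetric matrix with resolvent $G$ and spectral measure $\sigma_j$ at $e_j$,
\begin{equation}\label{e.ward}
|1+zG_{jj}|^2\le\int\chi\,d\sigma_j,\qquad \sum_{i\ne j}\frac{|G_{ij}|^2}{|G_{jj}|}\le\frac1\eta-|G_{jj}|\le\frac1\eta\int\chi\,d\sigma_j .
\end{equation}
The first bound is Jensen's inequality. The second uses $\sum_i|G_{ij}|^2=\im G_{jj}/\eta$ and $1-\eta\im G_{jj}=\int\chi\,d\sigma_j$.

Take an independent sample $Y_1,\dots,Y_r$ with resolvent $G^Y$. Put $v_x=(k(x,Y_j))_j$ and
$$h(x,y)=k(x,y)-v_x^TG^Yv_y,\qquad h(x)=a(x)-v_x^TG^Yv_x,\qquad \Omega'=\{x:|h(x)|\le\eta\}.$$
If one point $x$ is added to $Y$, its diagonal resolvent entry is $1/(h(x)-z)$. For $x\notin\Omega'$ we have $|h(x)|/|h(x)-z|\ge1/2$. So \eqref{e.ward} gives $\E\nu(\Omega\setminus\Omega')\le4\eps^2$.

If two points $x,y\in\Omega'$ are added, inversion of the $2\times2$ Schur complement gives
$$\frac{|G_{xy}|^2}{|G_{yy}|}=\frac{|h(x,y)|^2}{|h(x)-z|\,|(h(x)-z)(h(y)-z)-h(x,y)^2|}\ge\frac1{10\eta}\min\Big(\frac{|h(x,y)|^2}{\eta^2},1\Big).$$
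By \eqref{e.ward} and exchangeability, the left side has mean at most $\eps^2/(r\eta)$. Hence we can fix $Y$ such that
$$\nu(\Omega\setminus\Omega')+r\iint_{\Omega'\times\Omega'}\min\big(|h(x,y)|^2/\eta^2,1\big)\,d\nu\,d\nu\le14\eps^2 .$$
Let $\tilde k(x,y)=\re h(x,y)$ if $x,y\in\Omega'$ and $|h(x,y)|\le\eta$, and $\tilde k(x,y)=0$ otherwise. Let $\tilde a(x)=1_{\Omega'}(x)\re h(x)$. Then $|\tilde k|_2+|\tilde a|_2=O(\eta)$.

The matrix $(v_{X_i}^T(\re G^Y)v_{X_j})$ has rank at most $r$. On average we have also erased at most $14\eps^2n$ rows and columns, and $14\eps n$ further entries. So the change in $A$ has expected rank $O(\eps n)$.

\emph{Step 2: truncation.} Now let $|k|_2+|a|_2\le\sigma$, so that $\sum\lambda_j^2\le n\sigma^2$, and truncate at level $t$. The first operation has rank at most $n\sigma^2/t^2$, and changes $a$ by at most $\sigma^2/t$ in $L^1(\nu)$. By Markov's inequality $\nu(\Omega\setminus\Omega_t)=O_\sigma(1/t)$. The third operation erases at most $n\sigma^2/t^4$ entries on average. The kernel it removes has rows of $L^1(\mu)$ norm at most $1$, hence operator norm at most $1$. Thus $(k_t,a_t)$ is bounded by $t^2$, and the change in $A$ has expected rank $O_\sigma(n/t)$. \qed

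\subsection{Proof of Theorem~\ref{t.main}}

\noindent\underline{Uniqueness}: Suppose $\|\Delta\|_*,\|\Delta'\|_*\le\eta/50$ and $\|\cR\|_*,\|\cR'\|_*\le3/\eta$. Telescoping each term of $\Sigma=-\sum_{r\ge1}\Delta(-\cR\Delta)^r$ and using \eqref{e.algebra}, we get
\begin{equation}\label{e.lip}
\max\big(|\Sigma-\Sigma'|_2,\ |\diag(\Sigma-\Sigma')|_2\big)\le\frac17|\Delta-\Delta'|_2+\frac{\eta^2}{2000}|\cR-\cR'|_2 .
\end{equation}
A Lipschitz function of a Hermitian matrix is Lipschitz in the Hilbert--Schmidt norm, with the same constant. By Hermitian dilation,
\begin{equation}\label{e.sharp}
\|M^\#-M'^\#\|_2\le\eta^{-2}\|M-M'\|_2 .
\end{equation}
Take two pairs $(\omega,b)$ and $(\omega',b')$ as in \eqref{e.sigma}, and let $\theta=|\omega-\omega'|_2+|b-b'|_2$. By \eqref{e.sharp} and Lemma~\ref{l.moments}(i), the right side of \eqref{e.lip} is at most $\theta/6$.

If both pairs are solutions, then $\omega-\omega'$ is sparse and $\omega-\omega'+\Sigma-\Sigma'$ is flat. Their asymptotic orthogonality gives $|\omega-\omega'|_2\le\theta/6+o(1)$. The last condition in \eqref{e.main} gives $|b-b'|_2\le\theta/6+o(1)$. Hence $\theta\to0$, proving (ii).

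\medskip
\noindent\underline{Existence}: We work along $\mathcal U$, with $H,R$ as in Lemma~\ref{l.key}. Write
$$D=A-z-H=\widehat{a_0+\Delta_0},\qquad U=DG=I-HG,\qquad \cG=\av G=\bar m+\gamma .$$
Then $U$ is moderate and flat. By Lemma~\ref{l.moments}(iii), $\Delta_0$ is approximable by sequences bounded in $\|\cdot\|_*$.

\emph{Step 1: bounds on the averages.} We have $1+z\cG=\av{AG}$ and $AG=GA$. Splitting into mean and variance shows that $\E\|Af(X)\|^2\le9L^2\|f\|^2_{L^2(\mu)}$. Also $\E[\|Ae_1\|^2\mid X_1,X_2]\le3L^2$. Since $\|G\|\le1/\eta$, these bounds give
$$\|1+z\cG\|_*\le CL/\eta$$
with an absolute constant $C$. The kernel of $\av R$ is sparse and differs from $\gamma$ by a flat sequence. The function part of $\av R$ differs from $\bar m$ by a null sequence. By Lemma~\ref{l.sparse}(iii) there is $\tilde\cR=\bar m+\tilde\gamma$ such that
\begin{equation}\label{e.tilde}
\tilde\cR-\av R\ \text{is null},\quad \tilde\gamma\ \text{is sparse},\quad \gamma-\tilde\gamma\ \text{is flat},\quad \|1+z\tilde\cR\|_*\le3CL/\eta .
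\end{equation}
For $C_0$ large, $\cG$ and $\tilde\cR$ are inverted by Neumann series in $\|\cdot\|_*$, and both inverses are $-z+O(L)$. They have the same function part, so
$$\Delta:=\cG^{-1}-\tilde\cR^{-1}$$
is a kernel with $\|\Delta\|_*=O(L)$. Increasing $C_0$, we ensure that $\omega:=k-\Delta$ satisfies $\|\omega\|_*\le\eta/100$, and that $\|\tilde\cR\|_*\le3/\eta$.

For $s=0,1,2$, define $\cG_s$ by the right side of \eqref{e.average} with $M=G^{(J)}$ and $|J|=s$. Then
\begin{equation}\label{e.loo}
\|\cG_s-\cG\|=O(n^{-1/2}).
\end{equation}
Indeed, let $f,f'$ be unit vectors in $L^2(\mu)$. Exchangeability gives $\E|f(X)^TGe_j|^2\le1/(n\eta^2)$. The other factor in \eqref{e.schur}, applied to $f'(X)$, has bounded second moment, because $\E[\|Ae_j\|^2\mid X_l]\le3L^2$ for every $l$. This proves the case $s=1$. Repeating the argument for $G^{(j)}$ gives $s=2$.

\emph{Step 2: concentration.} Let $F$ be any sequence of kernels bounded in $\|\cdot\|_*$, and put $W=U\widehat F$. We claim that, for all $i,l$ including $i=l$,
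\begin{equation}\label{e.conc}
W_{il}=(\Delta_0\cG F)(X_i,X_l)+\text{flat}+\text{null}.
\end{equation}
Let $W^{(J)}=DG^{(J)}\widehat F$ and $Y=g^{-1}G\widehat F$. Then $Y$ is moderate, and \eqref{e.schur} gives
\begin{equation}\label{e.influence}
W_{il}-W^{(j)}_{il}=U_{ij}Y_{jl}.
\end{equation}
Since $D$ is a kernel matrix, $W^{(j)}_{il}$ does not depend on $X_j$ when $j\ne i,l$.

If $\xi$ is a function of independent variables and $\xi_j$ does not depend on the $j$th one, then
$$\E|\xi-\E\xi|^4\le C\,\E\Big(\sum_j|\xi-\xi_j|^2\Big)^2 .$$
To see this, write the martingale differences of $\xi$ as $(\E_j-\E_{j-1})(\xi-\xi_j)$. Then apply Burkholder's inequality, followed by Stein's inequality \cite{Ste} that $(\zeta_j)\mapsto(\E_j\zeta_j)$ is bounded on $L^4(\ell^2)$. Using this conditionally on $X_i,X_l$, together with Lemma~\ref{l.square}, we find that the array $W_{il}-\E[W_{il}\mid X_i,X_l]$ is flat.

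Next we remove the points $i$ and $l$ from the resolvent. The array $W_{il}-W_{il}^{(i)}$ is flat by \eqref{e.influence} and Lemma~\ref{l.square}. For $l\ne i$, apply \eqref{e.schur} to $G^{(i)}$ and use $\widehat F_{ll}=0$:
$$|W^{(i)}_{il}-W^{(il)}_{il}|\le\big|U_{il}-U_{ii}(g^{-1}G)_{il}\big|\cdot\eta^{-1}\|Ae_l\|\,\|\widehat Fe_l\| .$$
The first factor is an entry of a moderate flat matrix, and the second is the $l$th entry of a moderate diagonal matrix. So this array is flat too, by Lemma~\ref{l.square}. Conditional expectations preserve flatness, and
$$\E[W_{il}^{(il)}\mid X_i,X_l]=(\Delta_0\cG_sF)(X_i,X_l),\qquad s=|\{i,l\}| .$$
By \eqref{e.loo}, replacing $\cG_s$ with $\cG$ is a null change. This proves \eqref{e.conc}.

\emph{Step 3: identification of $\Delta_0$.} Since $RH-I$ is null, so is $G-R+RU$. Multiply by $\widehat F$ and apply $\tau$. The flat term in \eqref{e.conc} is bounded in $|\cdot|_2$, because the other terms are. As $R$ is sparse, that term contributes $o(1)$. Writing $\gamma_R$ for the kernel of $\av R$, we obtain
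$$n^{-1}\Tr(\Xi F)\to0,\qquad \Xi:=\gamma-\gamma_R+\av R\Delta_0\cG .$$
Like $\Delta_0$, the kernel $\Xi$ is approximable by sequences bounded in $\|\cdot\|_*$. Taking their adjoints for $F$ shows that $\Xi$ is null. The same approximation and \eqref{e.tilde} allow us to replace $\av R$ by $\tilde\cR$. So $\cG-\tilde\cR+\tilde\cR\Delta_0\cG$ is null. Multiplying by $\tilde\cR^{-1}$ on the left and $\cG^{-1}$ on the right, we see that $\Delta_0-\Delta$ is null. Thus $\omega$ differs from the kernel of $H$ by a null sequence, and is sparse.

\emph{Step 4: the equation.} The definition of $\Delta$ gives $\cG=(1+\tilde\cR\Delta)^{-1}\tilde\cR$ and
$$\Delta\cG=\tilde\cR^{-1}(\tilde\gamma-\gamma),\qquad \Delta-\Delta\cG\Delta=\Delta\cG\tilde\cR^{-1}.$$
Both kernels are flat, by \eqref{e.tilde}, Lemma~\ref{l.sparse}(ii) and the Neumann series for $\tilde\cR^{-1}$.

On the diagonal, Schur's formula gives
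$$U_{11}/G_{11}=a_0(X_1)-(DG^{(1)}A)_{11}.$$
The left side tends to $0$ in $L^2$, since $U$ is flat and $g^{-1}$ is moderate. Conditioning on $X_1$ and using \eqref{e.loo} and Step 3, we find that $a_0-\diag(\Delta\cG k)$ is null. By Lemma~\ref{l.sparse}(ii), $\diag(\Delta\cG\omega)$ is null. Hence so is $a_0-\diag(\Delta\cG\Delta)$.

Put $b=a-\diag(\Delta\cG\Delta)$. Then $B-z-H$ is null. By \eqref{e.sharp}, $(B-z)^\#-R$ and $\cR-\tilde\cR$ are null. By \eqref{e.lip}, $\Sigma-\Delta\cG\Delta$ and its diagonal are null. This kernel is uniformly bounded, so it is also flat. Therefore $(\omega,b)$ is a solution along $\mathcal U$, and $G-(B-z)^\#$ is flat.

Only countably many limits occur in \eqref{e.main}, and $\mathcal U$ may be chosen to contain any given subsequence. This proves (i). A given solution agrees, up to null sequences, with the one just constructed, whatever $\mathcal U$ is. With \eqref{e.sharp} this proves (iii). \qed

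\subsection{Proof of Lemma~\ref{l.key}}\label{s.key}

\emph{Step 1: the algebra of sparse matrices.} Let the $n$th probability space carry the sample and the projections $P$ for all $\delta$. Let $(\cM,\tau)$ be the tracial ultraproduct, along $\mathcal U$, of the algebras of bounded random $n\times n$ matrices. It is a finite von Neumann algebra; see \cite{SS} for background.

Moderate sequences modulo null ones form the algebra $\cM_\infty=\bigcap_{q<\infty}L^q(\cM)$, and their norms pass to the limit. Indeed, a moderate sequence is uniformly approximated in each $\|\cdot\|_q$ by its spectral truncations. Conversely, an element of $\cM_\infty$ is lifted by lifting its dyadic spectral pieces without increasing their $\|\cdot\|_\infty$ and $\|\cdot\|_2$ norms. The same applies to ultraproducts of subalgebras.

Let $\cS_0$ consist of the sequences with uniformly bounded entries and a uniformly bounded number of nonzero entries in every row and column. This is a $*$-algebra containing the bounded diagonal matrices. Let $\cS\subset\cM$ be its weak closure, and let $\sE$ be the trace preserving conditional expectation onto $\cS$. The map $\sE$ is positive, contracts every $L^q$, and is a bimodule map over $\cS_\infty=\bigcap_qL^q(\cS)$.

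For moderate $M$, let $M^\eps$ retain the entries of modulus larger than $\eps$. We claim that
\begin{equation}\label{e.threshold}
\sE M=\lim_{\eps\to0}M^\eps\quad\text{in }L^2(\cM).
\end{equation}
Erase from $M^\eps$ those rows and columns whose norm in $M$ exceeds $s$. The result lies in $\cS_0$, and the squared $\|\cdot\|_2$ error is at most $2\|M\|_4^4/s^2$. So $M^\eps\in L^2(\cS)$. The family $M^\eps$ is bounded in $L^2$ and has orthogonal increments, so it converges. Finally $\tau((M-M^\eps)S)=O_S(\eps)$ for $S\in\cS_0$. This proves \eqref{e.threshold}. Since
$$\eps^2\|M^\eps\|_2^2\le|M|_4^4\le\eps^2\|M\|_2^2+\|M^\eps\|_2\|M\|_6^3,$$
it follows that
\begin{equation}\label{e.flat}
\sE M=0\quad\text{if and only if}\quad M\ \text{is flat}.
\end{equation}

\emph{Step 2: inversion.} Put $R=\sE G$, $T=((A-z)^*(A-z))^{1/2}$ and $V=\sE(T^2)\ge\eta^2$. Expanding the inequality
$$\sE\big[(T^{-1}-TV^{-1})^*(T^{-1}-TV^{-1})\big]\ge0$$
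gives $\sE(T^{-2})\ge V^{-1}$. As $\im R=\eta\,\sE(T^{-2})$, we get $\im(V^{1/2}RV^{1/2})\ge\eta$. So $V^{1/2}RV^{1/2}$ has an inverse of norm at most $1/\eta$. Hence $R$ has an inverse $H\in\cS_\infty$, with
\begin{equation}\label{e.Hbound}
\|H\|_q\le\eta^{-1}\|A-z\|_{2q}^2 .
\end{equation}
Put $D=A-z-H$ and $U=DG=1-HG$. Then $\sE U=0$ and $\sE(G-R)=0$.

Let $G'$ be the inverse of $Q(A-z)Q$ on the range of $Q$, extended by zero. The same argument in $Q\cM Q$ shows that $R'=\sE G'$ has an inverse $H'$ there. It satisfies \eqref{e.Hbound}, uniformly in $\delta$.

By \eqref{e.threshold}, $\sE$ preserves the ultraproduct of the equivariant matrices. It also preserves the ultraproduct of the matrices that depend only on $P$ and on the $X_i$ with $P_{ii}=0$. Both are von Neumann algebras. So $H$ and $H'$ have moderate representatives of the first and second kind respectively.

\emph{Step 3: deleting a fraction of the sample.} We show that, with $C$ independent of $\delta$,
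\begin{equation}\label{e.delete}
\|H'-QHQ\|_2\le C\delta^{2/3}.
\end{equation}
From $(A-z)G'=Q+PAG'$ we get
\begin{equation}\label{e.block}
G'=GQ+GPAG'.
\end{equation}
Multiply on the left by $QD$ and apply $\sE$. The left side becomes $Q-QHQR'$, and the term $\sE(QUQ)$ vanishes. Multiplying on the right by $H'$ gives
\begin{equation}\label{e.diff}
H'-QHQ=\sE(QUPAG')\,H'.
\end{equation}
Now multiply \eqref{e.block} on the left by $P$, and write $PGP=gP+P(G-g)P$. This gives
\begin{equation}\label{e.two}
PAG'=-PYQ-g^{-1}\,P(G-g)P\,AG',\qquad Y:=g^{-1}G .
\end{equation}
We insert the two terms of \eqref{e.two} into \eqref{e.diff}.

The matrices $U,Y$ are independent of $P$. Conditionally on the sample, the fourth moment of $(U(P-\delta)Y)_{il}$ is at most $C(\sum_j|U_{ij}Y_{jl}|^2)^2$. By \eqref{e.flat} and Lemma~\ref{l.square}, $\sE(UPY)=\delta\,\sE(UY)$. So the first term contributes $O(\delta)$.

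The matrix $G-g$ has zero diagonal, so $\|P(G-g)P\|_2=\delta\|G-g\|_2$. As its operator norm is at most $2/\eta$, we get $\|P(G-g)P\|_3=O(\delta^{2/3})$. All other factors are bounded in every $L^q$, uniformly in $\delta$. By H\"older's inequality the second term contributes $O(\delta^{2/3})$. This proves \eqref{e.delete}.

\emph{Step 4: conclusion.} By Lemma~\ref{l.noise} and \eqref{e.delete},
$$\lim_{\mathcal U}\|H-\widehat{\av H}\|_2=O(\delta^{1/6}).$$
The left side does not depend on $\delta$, so it vanishes. Hence $H$ is represented by the kernel matrices $\widehat{\av H}$, which are moderate by Lemma~\ref{l.moments}(iii).

In $\cM$ we have $\|H^{-1}\|\le1/\eta$. Lipschitz functional calculus passes to the ultraproduct, so the sequence $H^\#$ represents $R$. Both $H$ and $R$ lie in the $L^2$ closure of $\cS_0$, so they are sparse by Lemma~\ref{l.sparse}(i). The remaining assertions follow from Step 2 and \eqref{e.flat}. \qed

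\section{The Lindeberg setting}\label{s.lindeberg}

\subsection{Solvability of \eqref{e.dyson}}
The fixed point argument below follows \cite{HRS}.

\begin{lemma}\label{l.dyson}
Let $(k,a)$ be bounded by $L$. Then \eqref{e.dyson} has a unique solution with $1/m$ bounded and $\im(1/m)\le-\eta$. It is holomorphic in $z$, and $\int m\,d\nu$ is the Stieltjes transform of a probability measure on $[-4L,4L]$.
\end{lemma}

\proof
We seek a fixed point $\zeta=1/m$ of the holomorphic map
$$\zeta\mapsto a-z-\diag\big(k(\zeta+k)^{-1}k\big)$$
on $L^\infty(\nu)$. If $\sup\im\zeta<-\eta/2$, then $(\zeta+k)^{-1}$ has norm at most $2/\eta$ and positive imaginary part. So the image has imaginary part at most $-\eta$, and lies within $L+2L^2/\eta$ of $-z$. The Earle--Hamilton theorem \cite{EH} states that a holomorphic self-map of a bounded domain in a Banach space, with image at positive distance from the boundary, has a unique fixed point, to which all iterates converge. Applied in large balls, it gives existence and uniqueness. The iterates of $-z$ are holomorphic in $z$ and locally bounded, so the solution is holomorphic.

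Since $\im m>0$ and $-i\eta\,m(\cdot,i\eta)\to1$ as $\eta\to\infty$, we obtain a probability measure. For any complex $z$ with $|z|>4L$, the map is a strict contraction of the ball $\sup|\zeta+z|\le2L$. So $m$ extends holomorphically to $|z|>4L$, and is real for real $z$. This gives the bound on the support.
\endproof

\subsection{Proof of Theorem~\ref{t.lindeberg}}
For $i=1,2$ let $v_i=(k(X_i,X_j))_{j\ge3}$. We first show that
\begin{equation}\label{e.inner}
n\,\E\big|v_1^Tv_2-k^{[2]}(X_1,X_2)\big|^4\le CL^4|k|_4^4+o(1).
\end{equation}
Given $X_1=x$ and $X_2=y$, $v_1^Tv_2$ is a sum of iid terms with total mean $\frac{n-2}nk^{[2]}(x,y)$. With $S(x,y)=k(x,y)^2$, its fourth central moment is at most a constant times
$$(SS)(x,y)^2+\int k(x,w)^4k(w,y)^4\,d\mu(w).$$
Schur's test gives $\|S\|\le L^2$, so $|SS|_2^2\le L^4|k|_4^4$. The second term obeys the same bound after integration, since $\int k(w,y)^4d\mu(y)\le L^4$. This proves \eqref{e.inner}.

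\medskip
\noindent\underline{(i) implies (ii)}: By Schur's formula,
$$|G_{12}|=|G_{11}G_{22}^{(1)}|\,|A_{12}-v_1^TG^{(12)}v_2|\le\eta^{-2}|A_{12}-v_1^TG^{(12)}v_2| .$$
Condition on $X_3,\dots,X_n$. Then $M=G^{(12)}$ is fixed, and $v_1,v_2$ are iid real vectors. With $\Theta=\E\,v_1^{\otimes4}$,
$$\E|v_1^TMv_2|^4=\Theta^T(M\otimes M\otimes\overline M\otimes\overline M)\Theta\le\eta^{-4}\|\Theta\|^2=\eta^{-4}\,\E(v_1^Tv_2)^4 .$$
By \eqref{e.inner}, $n\E|G_{12}|^4=O(|k|_4^4+|k^{[2]}|_4^4)+o(1)$.

\medskip
\noindent\underline{(ii) implies (iii)}: First let $z=i\eta$ with $\eta\ge C_0L$, and work along any ultrafilter. In Lemma~\ref{l.key}, $R-g$ is both sparse and flat, hence null. So $H-g^{-1}$ is null, and the solution $(\omega,b)$ constructed in Section~\ref{s.general} has $\omega$ null.

Let $b'=z+1/m$. The pair $(0,b')$ has $\cR=m$, and satisfies $a-b'-\diag\Sigma=0$ by \eqref{e.dyson}. As in the uniqueness proof,
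$$|b-b'|_2\le\tfrac16\big(|\omega|_2+|b-b'|_2\big)+o(1).$$
So $b-b'$ is null, and $G_{11}(z)-m(X_1,z)\to0$ in $L^2$.

For general $z$, pair this difference with any sequence of unit vectors in $L^2$. The resulting holomorphic functions are bounded by $2/\im z$ and tend to zero on a ray. By Vitali's theorem they tend to zero everywhere.

\medskip
Taking expectations shows that (iii) implies (iv). By Lemma~\ref{l.dyson}, (iv) implies (v).

\medskip
\noindent\underline{(v) implies (i)}: We use the following fact. If $K$ is bounded in $\|\cdot\|_*$, and
$$\widehat K=M+\text{flat}+\text{null},\qquad \|M\|_\infty=O(1),$$
then $K$ is flat.

Suppose not. Then there is $\eps>0$ such that, along a subsequence, the mean of $N(x)=\mu\{y:|K(x,y)|>\eps\}$ is bounded below. Since $N\le\|K\|_*^2/\eps^2$, there is $c>0$ with $\P(N(X_1)\ge c)\ge c$. Given $X_1$, the number of entries of modulus larger than $\eps$ in the first row of $\widehat K$ is binomial with parameters $n-1$ and $N(X_1)/n$. So for each fixed $r$ it exceeds $r$ with probability bounded below. On the other hand, the largest entry in the first row of $\widehat K-M$ tends to zero in probability; we use the fact only for equivariant matrices, whose rows are identically distributed. Hence $\limsup\|M\|_\infty\ge\eps\sqrt r/2$ for every $r$, a contradiction.

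Now let $\phi(\lambda)=\lambda1_{|\lambda|\le t}$ and $\Phi=\phi(A)$. The matrix $A-\Phi$ is moderate and has expected rank $o(n)$, so it is null. The fact above shows that $k$ is flat. Next, $A^2-\Phi^2$ is null, and
$$(A^2)_{12}=v_1^Tv_2+A_{12}(A_{11}+A_{22}).$$
By \eqref{e.inner}, $\widehat{k^{[2]}}$ differs from the off-diagonal part of $\Phi^2$ by flat and null terms. So $k^{[2]}$ is flat. \qed

\subsection{Proof of Theorem~\ref{t.compact}}
Choose $t$ such that $\rho$ is supported in $(-t,t)$, and let $\phi,\Phi$ be as above. The number $N$ of eigenvalues of $A$ outside $[-t,t]$ satisfies $\E N=o(n)$, and $\rank(A-\Phi)=N$.

Take $\delta=1/2$ and $\Phi'=\phi(QAQ)$. By interlacing, $QAQ$ has at most $N$ eigenvalues outside $[-t,t]$. So $Q\Phi Q-\Phi'$ has rank at most $2N$ and norm at most $2t$, and is therefore null.

Define $a'+k'=\av\Phi$. This pair is real and symmetric, and it is bounded by Lemma~\ref{l.moments}(i). By Lemma~\ref{l.noise}, $\Phi-A'$ is null. Hence $\E\rho_{A'}\to\rho$, so $(k',a')$ satisfies (v), and with it all the conditions of Theorem~\ref{t.lindeberg}.

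If $(k,a)$ is homogeneous, so is $(k',a')$. Then $\rho_{k',a'}$ is freely infinitely divisible by \eqref{e.scalar}, and this class is closed under weak limits \cite{BV}. \qed

\subsection{Proof of Corollary~\ref{c.logconcave}}
For any log-concave probability measure and any polynomial $f$ of degree at most $r$, one has $\|f\|_{L^4}\le C_r\|f\|_{L^2}$, with $C_r$ independent of the dimension \cite{CW}. Applying this to $\nu\otimes\nu$, we see that a polynomial kernel $K$ of bounded degree satisfies $|K|_4^4\le C|K|_2^4/n$.

The eigenfunctions of $k$ with nonzero eigenvalues are polynomials of bounded degree. Let $K$ be the kernel after the first truncation operation, and let $\chi=1_{\Omega_t}$. Then $K$ and $K\chi K$ are polynomial kernels of bounded degree, bounded in $|\cdot|_2$, and hence flat. So $\chi K\chi$ and its operator square are flat.

It follows that the kernel removed by the third operation is null. As its operator norm is at most $1$, the change in the operator square is null as well. Since $k_t$ and $k_t^{[2]}$ are uniformly bounded, both are flat. Now apply Theorem~\ref{t.lindeberg} and Step 2 in the proof of Theorem~\ref{t.reduce}. \qed

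\section{Concluding remarks}

Lemma~\ref{l.key} holds for every $z$ in the upper half plane, while we have derived \eqref{e.main} only for large imaginary $z$. This suffices to identify the limit law. A stability theory near the real axis would be needed to study its regularity. The use of an ultraproduct also means that Theorem~\ref{t.main} comes with no rate of convergence.

All our results concern the global spectrum, and the question of local statistics raised in \cite{DV} is not addressed here. Condition (i) of Theorem~\ref{t.lindeberg} alone cannot imply the local statistics of the Gaussian orthogonal ensemble, since it is preserved by direct sums. Some irreducibility assumption would have to be added.

\end{document}
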